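\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\title{Sharp metastable asymptotics for the contact process with two types of particles and priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two types of particles evolve on $[-N+1,N]\cap\Z$ as a supercritical contact process of range $R$, and each type has priority on one half of the interval. The time $\tau_N$ at which the first type disappears is known to satisfy $N^{-1}\log\tau_N\to c_\infty$. We prove that $e^{-c_\infty N}\E\tau_N$ converges to a positive and finite constant, with a stretched exponential error, and that $e^{-c_\infty N}\tau_N$ converges to an exponential law. We obtain the same sharp asymptotics for the extinction time of the classical contact process on an interval. The results hold for every $R\geq1$ and every supercritical rate.
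\end{abstract}

\section{Introduction}
This work determines, up to a factor $1+o(1)$, the mean lifetime of the metastable states of a one-dimensional model of competition between two species.

The contact process of Harris \cite{Harris} is a basic example of metastability. On a finite interval it eventually dies out, but in the supercritical regime it first spends a very long time close to equilibrium. Let $T_N$ be its extinction time on $N$ sites, starting from full occupancy. For nearest neighbor interactions, $T_N/\E T_N$ is asymptotically exponential; this was shown in \cite{CGOV} for large rates and in \cite{Sch} for all supercritical rates. Following \cite{DL}, Durrett and Schonmann \cite{DS} proved that $N^{-1}\log T_N$ converges to a positive constant. Mountford \cite{M93,M99} treated boxes in higher dimensions, and Schapira and Valesin \cite{SV} several families of random graphs. These results identify the mean only up to a subexponential factor. A formula that includes this factor is called an Eyring--Kramers law. To our knowledge, such a law was available for the supercritical contact process only on complete graphs and, by the work of Jo \cite{Jo}, on stars. In both cases symmetry reduces the process to a chain with very few coordinates.

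Pent\'on Machado \cite{PM} introduced the following version with two types. A site is empty or holds a particle of type $1$ or $2$. Particles die at rate $1$, and a particle sends an offspring of its own type to each site within distance $R$ at rate $\lambda$. The offspring settles if the site is empty. It also replaces a particle of the other type if it has priority there: type $1$ has priority on $(-\infty,0]$ and type $2$ on $[1,\infty)$. Restrict the process to $[-N+1,N]$, fill each half with the type that has priority on it, and let $\tau_N$ be the first time at which a type is absent. For $R>1$ and $\lambda$ supercritical, the main results of \cite{PM} are
\begin{equation}\label{old}
\tau_N/\beta_N\to \mathrm{Exp}(1)\ \text{ in distribution},\qquad N^{-1}\log\tau_N\to c_\infty\ \text{ in probability},
\end{equation}
where $\beta_N$ is defined by $\pr(\tau_N\geq\beta_N)=e^{-1}$. Together they give $\beta_N=e^{c_\infty N+o(N)}$. The process on the whole line is studied in \cite{PM2}.

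We prove that there are constants $A\in(0,\infty)$ and $\kappa\in(0,1]$ such that
$$
\E T_N\sim A\,e^{c_\infty N},\qquad \E\tau_N\sim\beta_N\sim\frac{A}{2\kappa}\,e^{c_\infty N}.
$$
In particular, there is no polynomial correction. The first formula appears to be new even for $R=1$. We also allow halves of different lengths and find the probability that each type wins. As with $c_\infty$, we have no closed formula for $A$ or $\kappa$.

Extinction requires an obstruction that runs across the space-time strip. We show that it typically has many \emph{cuts}, at which its left and right parts decouple. We then take two independent strips and exchange their right parts at a common cut. This shows that $\log\E T_N$ is almost affine in $N$. Decomposing a long connection at cut points is the idea of the Ornstein--Zernike theory of percolation \cite{CCC,CI}, and creating such points by local modifications goes back to Kesten's pattern theorem \cite{Kesten}. The planar duality of \cite{DS} is not available when $R>1$. As in \cite{MS,AMPV,PM}, we need a substitute for the crossing of paths, which here comes from a multiscale argument.

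Section \ref{S2} contains the notation and the statements. Cuts are constructed in Section \ref{S3}. Section \ref{S4} deals with the classical contact process. In Section \ref{S5} we prove a regeneration estimate for the two-type process, and in Section \ref{S6} we complete the proof of the main theorem.

\section{Settings}\label{S2}
Fix $R\geq1$ and $\lambda>\lambda_c(R)$, the critical rate on $\Z$. The letters $c,C$ denote positive constants that depend only on $\lambda$ and $R$ and may change from line to line. Spatial intervals are understood as subsets of $\Z$.

We use the Harris construction on $\Z\times\mathbb R$. Each site carries death marks at rate $1$, and each ordered pair $(x,y)$ with $0<|x-y|\leq R$ carries arrows from $x$ to $y$ at rate $\lambda$. A \emph{path} moves forward in time, may jump along arrows and avoids death marks. A point is \emph{reachable in $J$} from another if some path that stays in $J$ leads from the latter to the former. ``From time $s$'' means from some point of $J\times\{s\}$, and similarly for ``to time $s$''. The \emph{marks in $J$} are the death marks in $J$ and the arrows with both ends in $J$. The law of the construction is invariant under translations, under spatial reflection, and under reversing time together with the arrows.

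The classical process on $J$ started from $B\subset J$ is the set $\xi^B_t$ of sites reachable in $J$ at time $t$ from $B\times\{0\}$. We write $T_n$ for the extinction time when $B=J=[1,n]$.

The two-type process $\zeta$ on $[-M+1,N]$ uses the marks in that interval. A death mark empties its site. An arrow from an occupied site $x$ to $y$ gives $y$ the type of $x$, unless $y$ holds the type that has priority at $y$. We use three immediate facts.
\begin{itemize}
\item The occupied sites form the classical process.
\item Every particle is the end of a path from time $0$ all of whose points have its type.
\item A point reachable in $[1,N]$ from a particle of type $2$ has type $2$. The same holds for type $1$ in $[-M+1,0]$.
\end{itemize}
The \emph{standard} initial configuration has type $1$ on $[-M+1,0]$ and type $2$ on $[1,N]$. For this configuration, $\tau_{M,N}$ is the first time at which a type is absent and $\iota$ is that type. Thus $\tau_N=\tau_{N,N}$.

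Our results are the following, with $\varepsilon_N=\exp(-N^{1/8})$.

\begin{theorem}\label{classical}
There are $\gamma,A\in(0,\infty)$ such that
$$
\E T_N=Ae^{\gamma N}(1+O(\varepsilon_N)),\qquad \sup_{t\geq0}\big|\pr(T_N>tAe^{\gamma N})-e^{-t}\big|=O(\varepsilon_N).
$$
\end{theorem}

\begin{theorem}\label{main}
There is $\kappa\in(0,1]$ with the following property. Put $r_1=\kappa A^{-1}e^{-\gamma M}$, $r_2=\kappa A^{-1}e^{-\gamma N}$ and $r=r_1+r_2$. Uniformly in $N\leq M\leq4N$ and $i\in\{1,2\}$,
$$
\E\tau_{M,N}=\frac{1+O(\varepsilon_N)}{r},\qquad
\sup_{t\geq0}\Big|\pr(\tau_{M,N}>t,\ \iota=i)-\frac{r_i}{r}e^{-rt}\Big|=O(\varepsilon_N).
$$
\end{theorem}

For $M=N$, Theorem \ref{main} contains both statements in \eqref{old}, with $c_\infty=\gamma$, and shows that $\E\tau_N$ and $\beta_N$ equal $\frac{A}{2\kappa}e^{\gamma N}(1+O(\varepsilon_N))$. In general, type $1$ wins with probability $(1+e^{-\gamma(M-N)})^{-1}+O(\varepsilon_N)$. We have not tried to optimize the exponent $1/8$.

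The only result on the supercritical phase that we use without proof is the regeneration property of the classical process.

\begin{proposition}[{\cite[Proposition 4.1]{PM}}]\label{input}
There are times $a_n\leq Cn^3$ such that the process on $[1,n]$ satisfies, for large $n$,
$$
\sup_{B\subset[1,n]}\pr\big(\xi^B_{a_n}\neq\emptyset,\ \xi^B_{a_n}\neq\xi^{[1,n]}_{a_n}\big)\leq e^{-cn}.
$$
Moreover, $\pr(T_n<e^{cn})\to0$.
\end{proposition}

\section{Cuts in finite volume}\label{S3}

\subsection{Mixing and the exponential rate}
An interval $J$ is \emph{alive on} $[s,t]$ if some path in $J$ goes from time $s$ to time $t$, and \emph{dead on} $[s,t]$ otherwise. Being dead passes to smaller spatial intervals and to larger time intervals. We say that $J$ \emph{mixes on} $[s,t]$ if, for any two paths in $J$ from time $s$ to time $t$, the last point of one is reachable in $J$ from the first point of the other. The same conclusion then holds for any two paths in $J$ whose time spans contain $[s,t]$.

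Put $h_n=n^5$. An integer $u$ is a \emph{death time} of an interval $J$ of length $n$ if $J$ is dead on the \emph{window} $[u-h_n,u+h_n]$. Let $p_n$ be the probability of this event. Clearly $p_n\geq e^{-Cn}$.

\begin{lemma}\label{basic}
Let $|J|=n$.
\begin{itemize}
\item[(a)] The probability that $J$ fails to mix on some subinterval of $[a,b]$ of length $h_n$ is at most $C(1+b-a)e^{-n^2}$.
\item[(b)] Let $a,b$ be integers with $b-a\geq2h_n$. If $J$ mixes on all those subintervals and is dead on $[a,b]$, then it has a death time whose window lies in $[a,b]$.
\item[(c)] $\pr(J\text{ is dead on }[a,b])\leq C(1+b-a)p_n$.
\item[(d)] The limit $\gamma=-\lim n^{-1}\log p_n$ exists and lies in $(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{input}, $J$ fails to mix on $[0,a_n]$ with probability at most $ne^{-cn}$. An interval $[j,j+h_n-1]$ contains $cn^2$ disjoint intervals of length $a_n$, and mixing on one of them suffices. A union bound over $j\in\Z$ gives (a). If $J$ is alive on every window contained in $[a,b]$, mixing allows us to join the corresponding paths one after another. This proves (b), and (c) follows from (a), (b) and $p_n\geq e^{-Cn}$.

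By (c) and independence, $p_{n+m}\leq C(n+m)^{10}p_np_m$. A sequence with $x_{n+m}\leq x_n+x_m+C\log(n+m)$ has a limit of $x_n/n$ in $[-\infty,\infty)$, by \cite{BE}. So $\gamma$ exists, and it is finite. (Approximate multiplicativity is also the method of \cite{M99,SV}.) Finally, $\pr(T_n\geq e^{cn})\leq(1-p_n)^{\lfloor e^{cn}/(2h_n)\rfloor}$ and the left side tends to $1$, so $\gamma>0$.
\end{proof}

We set
$$F(n)=\max_{m\leq n}|\log p_m+\gamma m|,$$
so that $F(n)=o(n)$.

\subsection{Sound intervals}
The next lemma is a spatial version of the usual restart argument; see \cite{Durrett}.

\begin{lemma}\label{restart}
There is $\delta>0$ such that the following holds for every interval $J$, every $y\in J$, $k\geq1$ and $t\geq0$. Let $\mathcal C$ be the set of points reachable in $J$ from $(y,0)$.
\begin{itemize}
\item[(a)] If $|J|\geq k$, then $\mathcal C$ reaches time $t$ with probability at least $\delta-C(1+t)e^{-ck}$.
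\item[(b)] The probability that $\mathcal C$ reaches a site at distance at least $k$ from $y$, but does not reach time $t$, is at most $C(1+t)e^{-ck}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $j_0$ be a large constant. We may assume that $2^K\leq k/2<2^{K+1}$ with $K\geq j_0$. Given a site $x$ and a point $(z,s)$ with $z\in(x,x+R]$, put $U_j=(x,x+2^j]$ and $s_j=s+1+h_{2^j}$. The \emph{trial at $x$} from $(z,s)$ passes level $j$ if $(z,s)$ is connected in $U_j$ to time $s_{j+1}$. It \emph{succeeds} if it passes the levels $j_0,\dots,K$.

Let $B_j$ be the event that $U_j$ is dead on $[s+1,s_{j+1}]$ or fails to mix on $[s+1,s_j]$. By Lemma \ref{basic}, $\pr(B_j)\leq Ce^{-c2^j}$, and we choose $j_0$ so that $\sum_{j\geq j_0}\pr(B_j)\leq1/2$. If level $j-1$ is passed and level $j$ is not, then $B_j$ occurs. With probability bounded below, $(z,s)$ is connected in $U_{j_0}$ to all of $U_{j_0}\times\{s+1\}$, and this event is independent of the $B_j$. Hence a trial succeeds with probability at least some $\delta>0$. Again by mixing, the probability that it succeeds but $(z,s)$ is not connected in $U_K$ to time $s+t$ is at most $C(1+t)e^{-ck}$. A trial from $(y,0)$ towards the longer side of $J$ proves (a).

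For (b), it suffices to consider reaching $[y+k,\infty)$, and we may assume $y+k\in J$. Put $x_0=y$. While $x_i<y+k/2$, run a trial at $x_i$ from the tip of the first arrow by which $\mathcal C$ enters $(x_i,\infty)$. Stop if there is no such arrow or if the trial succeeds. If it first fails at level $j$, put $x_{i+1}=x_i+2^j$.

Let $\mathcal G_x$ be generated by the death marks at sites $\leq x$ and the arrows leaving those sites. The $x_i$ are stopping times for this filtration. The starting point of the $i$-th trial is $\mathcal G_{x_i}$-measurable, and the trial uses marks independent of $\mathcal G_{x_i}$. For a small constant $\theta>0$, the bounds above therefore give
$$\E\big[e^{\theta(x_{i+1}-x_i)};\text{ trial $i$ fails}\mid\mathcal G_{x_i}\big]\leq1.$$
So the sequence reaches $y+k/2$ with probability at most $e^{-\theta k/2}$. If it does not and $\mathcal C$ reaches $[y+k,\infty)$, then one of at most $k$ trials has succeeded. This proves (b).
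\end{proof}

\begin{definition}
Let $|J|=n$. A path in $J$ is \emph{long} (for $J$) if its duration is at least $h_n$ or its first and last sites are at distance at least $n/8$. We call $J$ \emph{sound on} $[a,b]$ if every interval $J'\subset J$ with $|J'|\geq n/16$ has the following properties.
\begin{itemize}
\item[(i)] $J'$ is alive on $[a,b]$ and mixes on each subinterval of $[a,b]$ of length $h_n$.
\item[(ii)] For every long path in $J'\times[a,b]$, the last point is reachable in $J'$ from time $a$, and the first point is connected in $J'$ to time $b$.
\end{itemize}
\end{definition}

Soundness depends only on the marks in $J$ during $[a,b]$, and it passes to subintervals of $[a,b]$. We have
\begin{equation}\label{sound}
\pr(J\text{ is not sound on }[a,b])\leq C(1+b-a)^2e^{-cn}.
\end{equation}
Indeed, there are at most $n^2$ intervals $J'$, and Lemma \ref{basic} deals with (i). For paths of duration at least $h_n$, (ii) follows from (i). For the other long paths, apply Lemma \ref{restart}(b) at the tip of the first arrow that the path uses, and note that the expected number of arrows is at most $Cn(b-a)$. The statement on the last point follows by time reversal.

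\subsection{Regular blocks}
Let $w\geq16R$ be a large power of two, which will be fixed once and for all. A \emph{block} is an interval whose length is a power of two and at least $w$. Repeated halving of a block gives its dyadic subblocks.

Let $u$ be a death time of a block $J$ of length $n$. The pair $(J,u)$ is \emph{regular} if
\begin{itemize}
\item $J$ is sound on $[u-n^{16},u-h_n]$ and on $[u+h_n,u+n^{16}]$, and
\item when $n>w$, both halves of $J$ mix on each subinterval of length $h_{n/2}$ of the window of $u$.
\end{itemize}
We define the set $\Sigma(J,u)\subset J$ of \emph{spoiled} sites recursively. If $(J,u)$ is not regular, then $\Sigma(J,u)=J$. If it is regular and $n=w$, then $\Sigma(J,u)=\emptyset$. If it is regular and $n>w$, each half $J_i$ has a first death time $u_i$ whose window lies in that of $u$, by Lemma \ref{basic}(b), and we put $\Sigma(J,u)=\Sigma(J_1,u_1)\cup\Sigma(J_2,u_2)$. This set depends only on the marks in $J$.

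\begin{lemma}\label{spoiled}
If $w$ is large enough, then for every block $J$ of length $n$ and every $u$,
$$\pr\big(u\text{ is a death time of }J,\ |\Sigma(J,u)|>n/100\big)\leq e^{-(\gamma+c)n}.$$
\end{lemma}

\begin{proof}
The two soundness conditions are independent of the marks in the window. By \eqref{sound} and Lemma \ref{basic}, there is $\theta>0$ such that, for all large $n$,
$$\pr(u\text{ is a death time},\ (J,u)\text{ is not regular})\leq Cn^{32}e^{-cn}p_n+Cn^5e^{-n^2/4}\leq e^{-(\gamma+2\theta)n}.$$
Put $z_n=\E[e^{\theta|\Sigma(J,u)|};\ u\text{ is a death time}]$. Summing over $u_1,u_2$ and using the independence of the two halves, we get
$$z_w\leq p_w+e^{-(\gamma+\theta)w},\qquad z_n\leq e^{-(\gamma+\theta)n}+(2h_n+1)^2z_{n/2}^2\quad(n>w).$$
Thus $y_n=\max(1,e^{\gamma n}z_n)$ satisfies $y_n\leq10n^{10}y_{n/2}^2$, and
$$\frac{\log y_n}{n}\leq\frac{F(w)+\log2}{w}+\sum_{j:\,2^j>w}2^{-j}\log(10\cdot2^{10j}).$$
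For large $w$ the right side is at most $\theta/200$. Markov's inequality concludes the proof.
\end{proof}

We identify a site $x$ with the vertical line between $x$ and $x+1$. An arrow \emph{crosses} $x$ if its ends are on different sides of this line. A site $x$ is \emph{centered} in the block $[a,a+n)$ if $x-a\in[n/4,3n/4)$; each side of the line then contains at least $n/4$ sites of the block.

Let $J$ be a block of length $d\geq2w$, and let $n_0<\dots<n_r$ be the lengths, from $w$ to $d$, of the dyadic subblocks in which $x\in J$ is centered. We call $x$ \emph{admissible} if $n_0=w$, $n_r=d$ and $n_{i+1}\leq n_i^3$ for all $i<r$. Being centered at a given scale means that two consecutive binary digits of the position of $x$ in $J$ differ. For uniform $x$, these events are independent and have probability $1/2$. So the proportion of admissible sites is at least $1/4-\sum_{k\geq\log_2w}4^{-k}$. We fix $w$ so that this exceeds $1/5$ and Lemma \ref{spoiled} holds, and we put $\ell=6h_w$.

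\subsection{Cuts}
From now on $N$ is large, $d$ is a power of two with $2w\leq d\leq N/16$, and
$$H=\lceil\exp(N^{1/7})\rceil,\qquad L=H^2.$$
Let $D(I)$ be the event that $I$ is dead on $[0,L]$, and put $D_n=D([1,n])$ and $Z_n=\pr(D_n)$. Lemma \ref{basic}(c) and the independence of disjoint time intervals give, for $N\leq n\leq4N$,
\begin{equation}\label{Z}
\frac{cLp_n}{h_n}\leq Z_n\leq CLp_n,\qquad \pr([1,n]\text{ is dead on }[0,3H])\leq\frac{CZ_n}{H}.
\end{equation}
In particular, $e^{-CN}\leq Z_n\leq e^{-cN}$.

Let $x$ be admissible in a block $J$ of length $d$. Its line divides $J$ into $V^-=J\cap(-\infty,x]$ and $V^+=J\setminus V^-$. For $V=V^\pm$, let $\partial V$ be the $w/16$ sites of $V$ nearest to the line. The $R$ sites of $V$ farthest from the line are its \emph{far sites}. A path cannot leave $V$ on that side without visiting a far site.

\begin{definition}
The side $V$ is \emph{anchored at time} $t$ if both of the following hold.
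\begin{itemize}
\item[(a)] Whenever a path in $V$ starts in $\partial V\times[t-H,t-\ell]$ and ends either at time $t$ or earlier at a far site, its last point is reachable in $V$ from time $t-H$.
\item[(b)] Whenever a path in $V$ ends in $\partial V\times[t+\ell,t+H]$ and starts either at time $t$ or later at a far site, its first point is connected in $V$ to time $t+H$.
\end{itemize}
Let $t=t(x)$ be the integer part of the supremum of the $s\in[0,L]$ such that some point of $\partial V^-\times\{s\}$ is reachable in $V^-$ from time $0$. We call $x$ a \emph{precut} if $t\in[H,L-H]$, $V^-$ is dead on $[t-H/2,t+H/2]$, and both $V^-$ and $V^+$ are anchored at $t$. A precut is a \emph{cut} if no arrow crosses $x$ during $[t-\ell,t+\ell]$.
\end{definition}

The time $t(x)$ depends only on the marks in $V^-$, and being a precut does not depend on the arrows that cross $x$. Given $t$, the last condition has a constant probability $g>0$.

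\begin{lemma}\label{decouple}
Let $x$ be a cut of $J\subset[a,b]$ and $t=t(x)$. Then $[a,b]$ is dead on $[t-H,t+H]$ if and only if both $[a,x]$ and $(x,b]$ are.
\end{lemma}

\begin{proof}
One direction is trivial. For the other, take a path in $[a,b]$ from time $t-H$ to time $t+H$. Suppose that its position $z$ at time $t$ is in $[a,x]$, the other case being the same. If the path crosses $x$ before $t$, it does so for the last time before $t-\ell$, and lands in $\partial V^-$. Follow it from there until time $t$ or until it visits a far site. By anchoring, the point so obtained is reachable in $V^-$ from time $t-H$. In all cases, then, $(z,t)$ is reachable in $[a,x]$ from time $t-H$. Similarly it is connected in $[a,x]$ to time $t+H$. So $[a,x]$ is alive.
\end{proof}

A block $J$ of length $d$ is \emph{typical} if it has a death time $u\in[h_d,L-h_d]$ such that $J$ is sound on $[0,u-h_d]$ and on $[u+h_d,L]$, and $|\Sigma(J,u)|\leq d/100$. We denote by $u$ the first such time. Lemmas \ref{basic} and \ref{spoiled}, \eqref{sound} and a union bound over $u$ give
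\begin{equation}\label{typical}
\pr(D(J),\ J\text{ is not typical})\leq CL^3e^{-(\gamma+c)d}.
\end{equation}
Since a typical block is alive on $[0,u-h_d]$ and on $[u+h_d,L]$, each of its precuts satisfies
\begin{equation}\label{tu}
|t(x)-u|\leq H/2+h_d.
\end{equation}

\begin{lemma}\label{precut}
If $J$ is typical and $u\in[3H/2,L-3H/2]$, then every admissible $x\notin\Sigma(J,u)$ is a precut.
\end{lemma}

\begin{proof}
Let $J^0\subset\dots\subset J^r=J$ be the dyadic subblocks in which $x$ is centered. Let $n_i$ be their lengths and $\eta_i=h_{n_i}$. Since $x$ is not spoiled, the recursion provides regular pairs $(J^i,u_i)$ with $u_r=u$ and with nested windows, so that $|u_i-u_j|\leq\eta_j-\eta_i$ for $i<j$. Let $V$ be either side and $V_i=V\cap J^i$. Fix $a\in[0,u-5h_d]$ and put
$$a_r=b_r=a,\qquad a_i=u_{i+1}-5\eta_{i+1},\quad b_i=u_{i+1}-4\eta_{i+1}\quad(i<r).$$
Both sequences are nonincreasing in $i$. Moreover, $J^i$ is sound on $[a_i,u_i-\eta_i]$. For $i=r$ this is because $J$ is typical, and for $i<r$ because $u_i-a_i\leq6n_i^{15}\leq n_i^{16}$.

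\emph{Step 1. A point with time at least $b_i$ that is reachable in $V_i$ from time $a_i$ is reachable in $V$ from time $a$.}

This is trivial for $i=r$. For $i<r$, the interval $V_{i+1}$ is alive on $[a_{i+1},b_i]$ and mixes on $[a_i,b_i]$. So the point is reachable in $V_{i+1}$ from time $a_{i+1}$, and we conclude by downward induction.

\emph{Step 2. Let $a\leq s\leq u_0-3\eta_0$. Let $\pi$ be a path in $V$ from $\partial V\times\{s\}$ that lasts until time $(s+u_0)/2$ or ends at a far site. Then some point of $\pi$ with time at most $(s+u_0)/2$ is reachable in $V$ from time $a$.}

Take the smallest $i$ with $s\geq b_i$. If $i\geq1$, then $s<u_i-4\eta_i$. In all cases $s\leq u_i-3\eta_i$ and $s\leq u_0-3\eta_i$. Follow $\pi$ until time $s+\eta_i$ or until it visits one of the $R$ sites of $V_i$ farthest from the line. This piece lies in $V_i\times[a_i,u_i-\eta_i]$. It is long for $J^i$, because $n_i/4-R-w/16\geq n_i/8$. By soundness its last point is reachable in $V_i$ from time $a_i$, and Step 1 applies. The time of that point is at most $s+\eta_i\leq(s+u_0)/2$.

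Both steps have time-reversed versions, with $a$ replaced by any time in $[u+5h_d,L]$.

\emph{Step 3.} The interval $\partial V^-$ is alive on $[a_0,u_0-\eta_0]$, by the soundness of $J^0$. Step 1 with $a=0$ gives $t(x)\geq u_0-\eta_0$. If a path in $V^-$ from time $0$ visited $\partial V^-$ at a time in $[u_0+3\eta_0,L]$, the reversed Step 2 would connect it in $V^-$ to time $L$. This is impossible because $J$ is dead on the window of $u$. Hence
$$u_0-\eta_0\leq t(x)\leq u_0+3\eta_0.$$
In particular $|t(x)-u|\leq4h_d$, which gives the first two conditions for a precut. Recall that $\ell=6\eta_0$. If $s\leq t(x)-\ell$, then $s\leq u_0-3\eta_0$ and $(s+u_0)/2\leq t(x)$. If $s\geq t(x)+\ell$, then $s\geq u_0+3\eta_0$ and $(s+u_0)/2\geq t(x)$. So Step 2 with $a=t(x)-H$, and its reversal with $t(x)+H$, show that both sides are anchored.
\end{proof}

Let $J_1,\dots,J_m$ be disjoint blocks of length $d$, numbered from left to right, with $N/(8d)\leq m\leq N$. For an interval $I$ that contains them, let $G(I)\subset D(I)$ be the event that all the $J_j$ are typical and $I$ has a death time in $[2H,L-2H]$. In each $J_j$ choose a uniform admissible site $x_j$, independently of everything else. Put
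$$\delta_N=C\big(H^{-1}+NL^5e^{3F(4N)-cd}+e^{-cN/d}\big).$$

\begin{proposition}\label{common}
Let $I,I'$ contain the blocks and have lengths in $[N,4N]$. Equip them with independent Harris constructions.
\begin{itemize}
\item[(a)] On $G(I)$, if $x_j$ is a precut, then $I$ is dead on $[t(x_j)-H,t(x_j)+H]$.
\item[(b)] Conditionally on $D(I)\times D(I')$, with probability at least $1-\delta_N$ the event $G(I)\times G(I')$ occurs and some $x_j$ is a cut in both constructions.
\end{itemize}
\end{proposition}

\begin{proof}
On $G(I)$, let $v\in[2H,L-2H]$ be a death time of $I$. Each $J_j$ is dead on the window of $v$, so its time $u$ satisfies $|u-v|\leq2h_{|I|}$. With \eqref{tu}, this gives (a). It also shows that Lemma \ref{precut} applies to every $J_j$.

If $D(I)$ occurs, then $J_j$ and the two components of $I\setminus J_j$ are dead on $[0,L]$, and they use independent marks. By \eqref{typical} and Lemma \ref{basic}(c),
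$$\pr(D(I),\ J_j\text{ is not typical})\leq CL^5e^{-\gamma|I|+2F(4N)-cd}\leq CL^5e^{3F(4N)-cd}Z_{|I|}.$$
By Lemma \ref{basic}(a,b) and \eqref{Z}, the probability that $D(I)$ occurs and $I$ has no death time in $[2H,L-2H]$ is at most $CZ_{|I|}/H$. So $\pr(G(I)^c\mid D(I))$ is bounded by the first two terms of $\delta_N$, and likewise for $I'$.

Let $\mathcal N$ be the number of $x_j$ that are precuts in both constructions. Condition on the $x_j$ and on all marks except the arrows that cross them. This determines $\mathcal N$ and the times $t(x_j)$. The event that there is no common cut is increasing in the remaining arrows and has probability $(1-g^2)^{\mathcal N}$, while $D(I)\times D(I')$ is decreasing. By the Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{LP},
$$\pr(\text{no common cut},\ D(I)\times D(I'))\leq\E\big[(1-g^2)^{\mathcal N};\ D(I)\times D(I')\big].$$
Now fix a pair of configurations in $G(I)\times G(I')$. By Lemma \ref{precut}, the $x_j$ are independently common precuts, each with probability at least $1-2(d/100)/(d/5)=9/10$. The average of $(1-g^2)^{\mathcal N}$ over the $x_j$ is therefore at most $(1-\frac9{10}g^2)^m\leq e^{-cN/d}$. This proves (b).
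\end{proof}

\section{Sharp asymptotics for the classical contact process}\label{S4}
We first exchange the right parts of two strips at their first common cut.

\begin{proposition}\label{exchange}
Let $a,a'\leq1$ and $b,b'\geq N$, and suppose that the four intervals $[a,b]$, $[a',b']$, $[a,b']$, $[a',b]$ have length at most $4N$. Let $Y$ be an event that depends only on the marks in $(-\infty,N/2]$. Writing $D_{ab}=D([a,b])$, we have
\begin{multline*}
\big|\pr(Y\cap D_{ab})\pr(D_{a'b'})-\pr(Y\cap D_{ab'})\pr(D_{a'b})\big|\\
\leq\delta_N\big(\pr(D_{ab})\pr(D_{a'b'})+\pr(D_{ab'})\pr(D_{a'b})\big).
\end{multline*}
\end{proposition}

\begin{proof}
Place the blocks in $(N/2,N]$ and use independent constructions for $I=[a,b]$ and $I'=[a',b']$. The event $Y$ refers to the first one. Let $t_j,t_j'$ be the values of $t(x_j)$ in the two constructions. Let $W_j$ be the event that $j$ is the first index for which $x_j$ is a common cut, $I$ is dead on $[t_j-H,t_j+H]$, and $I'$ is dead on $[t'_j-H,t'_j+H]$. The $W_j$ are disjoint and contained in $D(I)\times D(I')$. By Proposition \ref{common},
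\begin{equation}\label{W}
0\leq\pr(Y\cap D_{ab})\pr(D_{a'b'})-\sum_j\pr(Y\cap W_j)\leq\delta_N\pr(D_{ab})\pr(D_{a'b'}).
\end{equation}
Fix the sites $x_1,\dots,x_m$. By Lemma \ref{decouple}, $Y\cap W_j$ is the intersection of the following three events.
\begin{itemize}
\item An event that involves only the marks in $(-\infty,x_j]$ of the two constructions and does not involve $b,b'$. These marks also determine $t_j,t_j'$. Call its probability $\alpha_j$.
\item No arrow crosses $x_j$ within time $\ell$ of $t_j$ in the first construction, or of $t'_j$ in the second.
\item In the first construction, $V_j^+$ is anchored at $t_j$ and $(x_j,b]$ is dead on $[t_j-H,t_j+H]$. The same holds in the second with $t_j'$ and $b'$.
\end{itemize}
Let $\varphi_j(b)$ be the probability that $V_j^+$ is anchored at $0$ and $(x_j,b]$ is dead on $[-H,H]$. By independence and invariance under time shifts,
$$\pr(Y\cap W_j\mid x_1,\dots,x_m)=\alpha_j\,g^2\varphi_j(b)\varphi_j(b').$$
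This is symmetric in $b,b'$. Comparing \eqref{W} with the same inequality for $b,b'$ interchanged proves the proposition.
\end{proof}

Suppose that $\delta_N\leq1/2$. Taking for $Y$ the sure event, we obtain
\begin{equation}\label{affine}
Z_nZ_m=(1+O(\delta_N))Z_{n'}Z_{m'}\quad\text{if }n,m,n',m'\in[N,4N]\text{ and }n+m=n'+m'.
\end{equation}
Here we used that the intersection of the four intervals is the shortest of them, so that they can be translated to contain $[1,N]$. Taking instead $a=a'=1$, we obtain
\begin{equation}\label{forget}
|\pr(Y\mid D_n)-\pr(Y\mid D_N)|\leq2\delta_N\quad\text{for }n\in[N,4N].
\end{equation}

The next lemma passes from the time interval $[0,L]$ to the whole law. It concerns either of our two processes, denoted by $X$. We write $\tau$ for the first time at which a type is absent and $\iota$ for that type; the classical process has only one type. A star refers to the standard initial configuration, which for the classical process is full occupancy.

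\begin{lemma}\label{hazard}
Put $q_i=\pr(\tau^*\leq L,\iota^*=i)$ and $q=\sum_iq_i$. Suppose that $q+10\rho\leq1/2$, that $\pr(\tau^*\leq2H)\leq\rho$, and that $\pr(\tau>H,\ X_H\neq X_H^*)\leq\rho$ for every initial configuration. Then, for all $k\geq0$ and all $i$,
\begin{equation}\label{haz}
\big|\pr(\tau^*\leq(k+1)L,\ \iota^*=i\mid\tau^*>kL)-q_i\big|\leq5\rho.
\end{equation}
Consequently $L/\E\tau^*=q+O(\rho+q^2)$. If in addition $r=\sum_ir_i$, $|q_i-Lr_i|+\rho=O(\epsilon Lr)$ and $Lr\leq\epsilon$ for a small $\epsilon$, then $r\E\tau^*=1+O(\epsilon)$ and $\pr(\tau^*>t,\iota^*=i)=(r_i/r)e^{-rt}+O(\epsilon)$, uniformly in $t$.
\end{lemma}

\begin{proof}
For every initial configuration, the hypotheses give
$$\pr(H<\tau\leq2H)\leq2\rho,\qquad|\pr(\tau\leq L,\iota=i)-q_i|\leq\pr(\tau\leq H)+\rho.$$
Put $\alpha_k=\pr(\tau^*\leq kL+H\mid\tau^*>kL)$, so that $\alpha_0\leq\rho$. Suppose $\alpha_k\leq4\rho$. The second bound and the Markov property at time $kL$ give \eqref{haz} for $k$. In particular $\pr(\tau^*>(k+1)L\mid\tau^*>kL)\geq1/2$. The first bound and the Markov property at time $(k+1)L-H$ then give $\alpha_{k+1}\leq4\rho$. This proves \eqref{haz} by induction.

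It follows that $\lceil\tau^*/L\rceil$ lies stochastically between geometric variables with parameters $q+10\rho$ and $(q-10\rho)^+$, which gives the mean. Under the additional hypothesis, $\pr(\tau^*>kL)=\exp(-kLr(1+O(\epsilon)))$. Also, given that $\tau^*$ falls in any one of the intervals $(kL,(k+1)L]$, the probability of $\iota^*=i$ is $r_i/r+O(\epsilon)$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
For the classical process on $[1,n]$ with $n\in[N,4N]$, Lemma \ref{hazard} applies with $q=Z_n$ and $\rho=CZ_n/H$, by Lemma \ref{basic}(a) and \eqref{Z}. Hence
\begin{equation}\label{ET}
L/\E T_n=Z_n(1+O(1/H)).
\end{equation}
Put $f(n)=\log\E T_n-\gamma n$. Taking $N=n$ and using \eqref{Z}, we see that $f(n)=-(\log p_n+\gamma n)+O(\log n)$. In particular $f(n)=o(n)$.

Choose $d=d(N)$ in any way that makes $\delta_N\to0$, and put $e_N=C\sup_{N'\geq N}\delta_{N'}$. By \eqref{affine} and \eqref{ET}, for large $N$,
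\begin{equation}\label{fa}
|f(n)+f(m)-f(n')-f(m')|\leq e_N
\end{equation}
whenever the four arguments lie in $[N,4N]$ and $n+m=n'+m'$. Let $\Delta(N)=f(2N)-f(N)$. Comparing $(N,3N)$ with $(2N,2N)$, and $(2N,4N)$ with $(3N,3N)$, gives $|\Delta(2N)-2\Delta(N)|\leq3e_N$. Since $\Delta(N)=o(N)$,
\begin{equation}\label{double}
|\Delta(N)|=\Big|\sum_{j\geq0}2^{-j-1}\big(2\Delta(2^jN)-\Delta(2^{j+1}N)\big)\Big|\leq3e_N.
\end{equation}
By \eqref{fa}, the increments $f(m+1)-f(m)$ with $N\leq m<2N$ are within $e_N$ of the first one. Their sum is $\Delta(N)$, so
\begin{equation}\label{step}
|f(N+1)-f(N)|\leq4e_N.
\end{equation}

We use these bounds twice. As $F(4N)=o(N)$, we can first choose $d=o(N)$ with $d/(F(4N)+N^{1/7})\to\infty$. Then $\delta_N\to0$, and \eqref{double} and \eqref{step} give $f(n)=O(\log n)$. Therefore
\begin{equation}\label{Flog}
F(n)=O(\log n).
\end{equation}
Knowing this, we choose $d\in(N^{1/6}/2,N^{1/6}]$, for which
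\begin{equation}\label{delta}
\delta_N=O(1/H)=O(\exp(-N^{1/7})).
\end{equation}
Now the increments in \eqref{step} are summable, and $f(N)=\log A+O(\varepsilon_N)$ for some $A\in(0,\infty)$. This is the first assertion. The second follows from \eqref{ET} and the last part of Lemma \ref{hazard}.
\end{proof}

For the rest of the paper we keep the second choice of $d$, so that \eqref{delta} holds and $h_d\leq N^{5/6}$.

\section{Metastability}\label{S5}
In this section we verify the hypotheses of Lemma \ref{hazard} for the two-type process. Let $M,n\in[N,4N]$ and put
$$Q^-=[-M+1,0],\qquad Q^+=[1,n],\qquad Q=Q^-\cup Q^+.$$
We also put $k=\lceil N^{1/50}\rceil$, $\eta=h_k=O(N^{1/10})$, $K^-=[-k+1,0]$ and $K^+=[1,k]$.

\begin{lemma}\label{separate}
Let $s\geq a+\eta$. Suppose that $K^-$ and $K^+$ are sound on $[a,s]$ and that no arrow crosses $0$ during $[s-\eta,s]$. Then every point of $Q^\pm\times\{s\}$ that is reachable in $Q$ from time $a$ is reachable in $Q^\pm$ from time $a$.
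\end{lemma}

\begin{proof}
If the path crosses $0$, it does so for the last time before $s-\eta$. It then stays in $K^\pm$ for a time $\eta$ or visits the $R$ sites at the other end of $K^\pm$. In both cases it has a long piece in $K^\pm\times[a,s]$, whose last point is reachable in $K^\pm$ from time $a$. The rest of the path lies in $Q^\pm$.
\end{proof}

\begin{proposition}\label{regen}
The two-type process on $Q$ satisfies the hypotheses of Lemma \ref{hazard} with $\rho=C(Z_M+Z_n)/H$.
\end{proposition}

\begin{proof}
The standard process cannot lose a type while $Q^-$ and $Q^+$ are both alive. So $q\leq Z_M+Z_n$, and the bound on $\pr(\tau^*\leq2H)$ follows from \eqref{Z}.

Let $h=h_{8N}$, and let $\xi^\pm$ be the classical process on $Q^\pm$ started from full occupancy. Outside an event of probability $C(Z_M+Z_n)/H$, both $Q^\pm$ are alive on $[0,H]$, and $Q,Q^-,Q^+$ mix on each subinterval of $[0,H]$ of length $h$. Call this event $\mathcal E$. Let $\zeta$ have an arbitrary initial configuration.

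On $\mathcal E\cap\{\tau>H\}$, type $2$ visits $Q^+$ during every interval $[s,s+h]\subset[0,H]$. The argument is that of \cite[Proposition 5.1]{PM}. By mixing, a particle of type $1$ at time $s$ is joined by a path to a particle of type $2$ at time $s+h$, and along a path the type can change from $1$ to $2$ only at a site of $Q^+$.

Let $\sigma_1$ be the first time at which type $2$ is present in $Q^+$, and let $\sigma_{i+1}$ be the first such time from $\sigma_i+h$ on. At each $\sigma_i$ choose one such particle. By Lemma \ref{restart}(a) and the strong Markov property, it is connected in $Q^+$ to time $\sigma_i+h$ with conditional probability at least $\delta/2$. On $\mathcal E\cap\{\tau>H\}$, at least $\lfloor H/(4h)\rfloor$ of these attempts are completed by time $H/2$. After a successful one, mixing shows that all of $\xi^+$ has type $2$, and this remains true at later times. The same applies to type $1$. Thus, on $\mathcal E\cap\{\tau>H\}$ and outside an event of probability $Ce^{-cH/h}$, from time $H/2$ on $\xi^-$ has type $1$ and $\xi^+$ has type $2$ in $\zeta$. This is always true in $\zeta^*$.

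Next take $cH/h$ disjoint intervals $[s-h,s]\subset[H/2,H]$. In each of them, independently, the hypotheses of Lemma \ref{separate} with $a=s-h$ hold with probability at least $ce^{-C\eta}$, by \eqref{sound}. Since $\log H\geq N^{1/7}$, they hold in at least one interval with probability at least $1-e^{-N^2}$. On $\mathcal E$, that lemma and mixing show that the occupied set at the corresponding time $s$ is $\xi^-_s\cup\xi^+_s$, for both $\zeta$ and $\zeta^*$. Hence $\zeta_s=\zeta^*_s$, and so $\zeta_H=\zeta_H^*$. The exceptional probabilities are $o(Z_n/H)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S6}
Let $Y(M,n)$ be the event that type $2$ is absent at time $L$ in the standard process on $[-M+1,n]$. It is contained in $D_n$. We show that its conditional probability given $D_n$ hardly depends on $M$ and $n$, and that it is not too small.

A \emph{traversal} of a block is a path in it that goes from its $R$ leftmost sites to its $R$ rightmost sites, or conversely. For a block $J$, let $\mathcal A$ be the set of points reachable in $J$ from time $0$, and $\mathcal B$ the set of points connected in $J$ to time $L$.

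\begin{lemma}\label{pinch}
If a block $J$ of length $d$ is typical and has a cut $x$, then every traversal of $J$ during $[0,L]$ meets $\mathcal A\cup\mathcal B$.
\end{lemma}

\begin{proof}
Write $h=h_d$ and $t=t(x)$. A traversal that starts before $u-2h$ has a long initial piece within $[0,u-h]$, so it meets $\mathcal A$. Similarly, one that ends after $u+2h$ meets $\mathcal B$. Any other traversal lies within $[t-H+h,t+H-h]$, by \eqref{tu}.

Suppose that it crosses $x$ before $t-\ell$. After the last such crossing it stays on one side until time $t$, or ends earlier at a far site. By anchoring, it has a point reachable in $J$ from time $t-H$. The connecting path is long already during $[t-H,t-H+h]\subset[0,u-h]$, so this point is in $\mathcal A$. Otherwise all its crossings occur after $t+\ell$, and the reversed argument, applied to the first crossing, gives a point of $\mathcal B$.
\end{proof}

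\begin{proposition}\label{local}
Let $N'=\lfloor N/2\rfloor$ and $\kappa_N=\pr(Y(N',N')\mid D_N)$. Uniformly in $M,n\in[N,4N]$,
$$\pr(Y(M,n))=(\kappa_N+O(1/H))Z_n.$$
\end{proposition}

\begin{proof}
Let $\zeta,\zeta'$ be the standard processes on two intervals $I\supset I'$. A \emph{discrepancy} is a point of $I'\times[0,\infty)$ at which they differ. A discrepancy is erased by a death mark. It can be created only by an arrow whose tail is a discrepancy or an occupied site of $I\setminus I'$. So each discrepancy is the end of a path of discrepancies that starts at the tip of an arrow of the latter kind.

\emph{The left end.} Compare the intervals $[-M+1,n]$ and $[-N'+1,n]$, and suppose that $V=[-N'+1,0]$ is sound on $[0,L]$. The last point of a long path in $V$ then has type $1$ in both processes. So, up to time $L$, type $2$ cannot reach sites $\leq-N'/3$, and discrepancies cannot reach sites $\geq-N'/2$. Thus $Y(M,n)$ and $Y(N',n)$ occur together. Both are contained in $D_n$, which is independent of the marks in $V$. By \eqref{sound}, their probabilities differ by $O(Z_n/H)$.

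\emph{The right end.} Now let $\zeta$ live on $[-N'+1,n]$ and $\zeta'$ on $[-N'+1,N']$. Write $h=h_d$. We work on the event that
\begin{itemize}
\item $D_n$ occurs;
\item some block $J\subset[1,N/4]$ of length $d$ is typical and has a cut;
\item no path in $[1,n]\times[0,L]$ covers a distance $N/5$ in time at most $6h$.
\end{itemize}
Counting sequences of $j=\lceil N/(5R)\rceil$ arrows shows that the last condition fails with probability at most $CNL(Ch)^j/j!\leq e^{-cN\log N}$. By Proposition \ref{common}, with the blocks placed in $[1,N/4]$, and by \eqref{delta}, our event has conditional probability $1-O(1/H)$ given $D_n$.

An \emph{entry} is an arrow from an occupied site $\leq0$ to a positive site. Its type is that of its tail. It is \emph{effective} if its tip is connected in $[1,n]$ to time $L$. In that case the tip is also connected to time $L$ in $[1,N']$. Indeed, a connecting path that leaves $[1,N']$ first traverses $J$. The traversal cannot meet $\mathcal A$, because $D_n$ occurs, so it meets $\mathcal B$ by Lemma \ref{pinch}. It follows that, in either process, type $2$ is present at a positive site at time $L$ if and only if there has been an effective entry of type $2$.

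Let $\sigma$ be the first time of a discrepancy at a site $\leq0$. Before $\sigma$ the two processes have the same entries. If an effective entry of type $2$ occurs before $\min(\sigma,L)$, then type $2$ is present at time $L$ in both. Suppose that there is no such entry. We claim that $\sigma>L$.

If not, take a path of discrepancies leading to the one at time $\sigma$. It starts with an arrow from an occupied site $y>N'$, and it stays in $[1,N']$ before $\sigma$. So it contains a traversal $\pi_1$ of $J$ from right to left. Points of $\mathcal A$ have type $2$ in both processes, so $\pi_1$ meets $\mathcal B$. Take a path from time $0$ to the particle at $y$. Continued along the discrepancies to $\mathcal B$, it reaches time $L$. Since $D_n$ occurs, it must use an entry. Let $e$ be the tip of the last one, which is effective.

After $e$, and before leaving $[1,N']$, this path makes a traversal $\pi_2$ of $J$. Since $D_n$ occurs, $\pi_2$ does not meet $\mathcal A$. So it contains a point $z_2\in\mathcal B$. The time of $z_2$ exceeds $u-h$, as $J$ is dead on the window of $u$. By the speed bound, $\pi_1$ starts at a time $s$ at least $6h$ later than $z_2$. In particular $s>u+5h$.

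Choose a point $z$ that divides $\pi_1$ into two long pieces. Since $J$ is sound on $[u+h,L]$, we have $z\in\mathcal B$, and $z$ is reachable in $J$ from time $u+h$. As $J$ mixes on $[s-h,s]$, the point $z$ is reachable in $J$ from $z_2$. Hence it is reachable in $[1,N']$ from $e$, and it is occupied in both processes. It cannot have type $2$ in either. Otherwise it would be reachable in $[1,n]$ from time $0$ or from an earlier entry of type $2$, and both are excluded because $z\in\mathcal B$. So $z$ has type $1$ in both processes, although it is a discrepancy. This contradiction proves the claim.

Thus, in the absence of an effective entry of type $2$, at time $L$ the processes agree at the sites $\leq0$ and have no type $2$ elsewhere. In all cases $Y(N',n)$ and $Y(N',N')$ occur together on our event. We conclude that
$$\pr(Y(M,n))=\pr(Y(N',N')\cap D_n)+O(Z_n/H).$$
The event $Y(N',N')$ depends only on the marks in $(-\infty,N/2]$, so \eqref{forget} and \eqref{delta} finish the proof.
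\end{proof}

\begin{lemma}\label{positive}
For large $N$, $\kappa_N\geq\exp(-CN^{1/10})$.
\end{lemma}

\begin{proof}
Use the notation of Section \ref{S5} with $M=n=N$, and put $h=h_N$. For an integer $u\in[-h,h]$, let $S_u$ be the event that $K^+$ is sound on $[-3h,u-\eta]$ and on $[u+\eta,3h]$. By Lemma \ref{basic}, \eqref{sound} and \eqref{Flog},
\begin{align*}
\pr(K^+\text{ is dead on }[-h,h],\text{ no $S_u$ occurs})&\leq N^Ce^{-(\gamma+c)k},\\
\pr((k,N]\text{ is dead on }[-h,h])&\leq N^Ce^{\gamma k}p_N.
\end{align*}
The two events are independent, and the product of the bounds is $o(p_N)$. Hence there is a deterministic $u$ such that, with probability at least $cp_N/h$, $Q^+$ is dead on $[-h,h]$ and $S_u$ occurs. Let $\mathcal K$ be the event that, in addition, $K^-$ is sound on $[-3h,3h]$ and no arrow crosses $0$ during $[u-2\eta,u+2\eta]$. By independence, $\pr(\mathcal K)\geq e^{-CN^{1/10}}p_N$.

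Suppose that a time translate of $\mathcal K$ occurs within $[0,L]$ and that $Q^-$ is sound on $[0,L]$. We show that $Y(N,N)$ occurs, measuring time from the center of the translate. Apply Lemma \ref{separate} with $a=-3h$ and $s=u-\eta$. By soundness of $Q^-$, all particles in $Q^-$ at time $s$ are reachable in $Q^-$ from the initial configuration, so they have type $1$. Therefore all particles of type $2$ at time $s$ are reachable in $Q^+$ from time $-3h$.

A path from one of them to time $3h$ cannot stay in $Q^+$, which is dead on $[-h,h]$. It would have to cross $0$, and it would first do so after time $u+2\eta$. Just before that crossing it would have a long piece in $K^+\times[u+\eta,3h]$. By $S_u$, that piece is connected in $K^+$ to time $3h$, which again makes $Q^+$ alive on $[-3h,3h]$. So type $2$ disappears.

There are $\lfloor L/(6h)\rfloor$ independent translates of $\mathcal K$ in $[0,L]$. Each implies $D_N$, which is independent of the marks in $Q^-$. By \eqref{sound} and \eqref{Z},
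$$\pr(Y(N,N))\geq\frac{cL}{h}\pr(\mathcal K)-CL^2e^{-cN}Z_N\geq e^{-CN^{1/10}}Z_N.$$
Proposition \ref{local} gives the result, because $1/H\leq\exp(-N^{1/7})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the standard process on $[-M+1,n]$ with $M,n\in[N,4N]$. Both types are absent at time $L$ with probability at most $Z_MZ_n$. By Proposition \ref{local} and its mirror image, the quantities of Lemma \ref{hazard} satisfy
\begin{equation}\label{qi}
q_1=(\kappa_N+O(1/H))Z_M,\qquad q_2=(\kappa_N+O(1/H))Z_n.
\end{equation}
Take $M=n$. Proposition \ref{regen}, Lemma \ref{hazard} and \eqref{ET} give
$$\frac{\E T_n}{2\,\E\tau_{n,n}}=\kappa_N+O(\exp(-N^{1/7}))\qquad\text{for all }n\in[N,4N].$$
The left side does not depend on $N$. Using $n=N+1$ at the scales $N$ and $N+1$, we get $|\kappa_{N+1}-\kappa_N|=O(\exp(-N^{1/7}))$. Hence $\kappa_N=\kappa+O(\varepsilon_N)$ for some $\kappa\in[0,1]$. The lower bound of Lemma \ref{positive} is much larger than $\varepsilon_N$, so $\kappa>0$.

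Finally take $n=N$. By \eqref{qi}, \eqref{ET} and Theorem \ref{classical}, $q_i=Lr_i(1+O(\varepsilon_N))$ for $i=1,2$. Proposition \ref{regen} gives $\rho=O(\varepsilon_NLr)$, and $Lr\leq\varepsilon_N$ for large $N$. The last part of Lemma \ref{hazard} yields both assertions.
\end{proof}

\begin{remark}
We also obtain the lifetime of the second metastable state. For $M=N$, let $\widetilde T_N$ be the time at which the whole interval becomes empty. Then
$$\Big(\frac{2\kappa\,\tau_N}{Ae^{\gamma N}},\ \iota,\ \frac{\widetilde T_N-\tau_N}{Ae^{2\gamma N}}\Big)$$
converges in distribution to a triple of independent variables: two exponentials of mean $1$ and, between them, a uniform element of $\{1,2\}$. To see this, put $s=e^{3\gamma N/2}$. With probability tending to $1$, $\tau_N<s$ and the interval is alive on $[0,s+h_{2N}]$ and mixes on $[s,s+h_{2N}]$. On this event, $\widetilde T_N-s$ equals the extinction time of the classical process restarted from full occupancy at time $s$. That time has the law of $T_{2N}$ and is independent of the marks before $s$. Theorems \ref{classical} and \ref{main} give the limit.
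\end{remark}

\end{document}
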